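\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{restate}[2]
 {\renewcommand{\reptitle}{#1 \ref{#2}}\begin{repinner}}{\end{repinner}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cart}{\mathsf{Cart}}
\newcommand{\Prin}{\mathsf{Prin}}
\newcommand{\DiffPrin}{\mathsf{DiffPrin}}
\newcommand{\Str}{\mathsf{Strict}}
\DeclareMathOperator{\Map}{Map}
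\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cosk}{cosk}

\title{Diffeological Principal Bundles for Higher Structure Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we extend Minichiello's comparison of diffeological principal bundles with principal $\infty$-bundles to higher structure groups. For every simplicial diffeological group and every simplicial diffeological base, we show that principal $\infty$-bundles are modelled by bundles of diffeological $n$-groupoids, and we find exactly which $n$ are possible. We then determine when ordinary diffeological principal bundles suffice. Over manifolds, irrational tori and all other \'etale spaces they do, after a change of simplicial diffeological model for the group. Over arbitrary diffeological spaces they suffice precisely for the smooth $\infty$-groups that are separated for finite closed covers. In particular, we obtain a $U(1)$-gerbe on a diffeological space that is not a lifting gerbe.
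\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many spaces in differential geometry, such as mapping spaces and leaf spaces, are not finite dimensional manifolds, and yet one wants to speak of bundles over them. Diffeology \cite{IZ} makes this possible by elementary means. A diffeological space is a set with a chosen family of maps from cartesian spaces, called plots, and a diffeological principal bundle is an actual space on which an actual group acts.

Higher topos theory offers a second approach. Its principal $\infty$-bundles \cite{NSS1,NSS2} allow the structure group to be any group object in smooth $\infty$-stacks, and so they include gerbes and their higher analogues. Their total spaces are simplicial presheaves, which need not be built from sets of points.

Minichiello \cite[Theorem 6.8]{Min22} connected the two approaches. For a diffeological space $X$ and a diffeological group $G$, he obtained a weak homotopy equivalence of nerves
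\begin{equation}\label{eq min}
N\Prin^\infty_G(X)\simeq N\DiffPrin_G(X).
\end{equation}
Clough later derived the comparison from a general descent principle \cite[Corollary 5.2.10]{Clo}, and Minichiello added connections when $G$ is a Lie group \cite{Min24}. In these results $G$ is an ordinary group. Geometric models for bundles with higher structure groups have mostly been studied within manifolds, see \cite{Woc,NW} for $2$-groups and \cite{Wol} for strict Lie $n$-groups. Our first result extends (\ref{eq min}) to higher groups and higher bases.

\begin{restate}{Theorem}{th higher}
Let $G$ be a simplicial diffeological group, $X$ a nonempty simplicial diffeological space, and $0\le n\le\infty$. The inclusion
\[N\DiffPrin^n_G(X)\to N\Prin^\infty_G(X)\]
is a weak homotopy equivalence if and only if either $n=\infty$, or the homotopy sheaves $\pi_kG$ vanish for $k>n$ and $\pi_nG$ is diffeological.
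\end{restate}

The objects of $\DiffPrin^n_G(X)$ are bundles of diffeological $n$-groupoids. The condition holds for every strict diffeological $(n+1)$-group, and (\ref{eq min}) is the case where $n=0$ and $G$ and $X$ are constant.

For $n>0$ these bundles are principal only up to homotopy. One would like to do better, and describe principal $\infty$-bundles by \emph{ordinary} diffeological principal bundles. There is good precedent for this. Every $U(1)$-gerbe on a manifold is the lifting gerbe \cite{Mur} of a projective unitary bundle, Gajer \cite{Gaj} represented higher degree classes by ordinary bundles, and Roberts and Stevenson \cite{RS,Ste} treated simplicial topological groups over paracompact spaces.

To make the question precise, we assemble the groupoids $\DiffPrin_{G_k}(X)$, $k\geq 0$, into one category $\Str_G(X)$. We call $G$ a strict model over $X$, for the $\infty$-group that it presents, if the canonical map
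\[N\Str_G(X)\to N\Prin^\infty_G(X)\]
is a weak homotopy equivalence. In this language, (\ref{eq min}) says that a diffeological group is a strict model for itself. Over \'etale spaces, which include manifolds and irrational tori, strict models always exist.

\begin{restate}{Theorem}{th etale}
Every $\infty$-group presented by a simplicial diffeological group has a strict model over any set of \'etale diffeological spaces.
\end{restate}

For arbitrary bases we find the exact range of validity. Call a smooth $\infty$-group separated if, for every finite closed cover of a cartesian space, the space of sections equipped with a trivialization on the cover is contractible (Definition \ref{def separated}). All diffeological groups are separated. So are the sheaves of forms $\Omega^p$, and so are some groups with nontrivial higher homotopy sheaves.

\begin{restate}{Theorem}{th strict}
A smooth $\infty$-group has a strict model over every diffeological space if and only if it is separated. In that case it has a strict model over any set of diffeological spaces.
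\end{restate}

For simplicial Lie groups the failure is already visible on equivalence classes of bundles, as soon as one higher homotopy sheaf is nontrivial (Theorem \ref{th lie}). This has the following consequence for the $\infty$-stack cohomology of \cite{Min22}.

\begin{restate}{Corollary}{cor cohomology}
Let $A\neq0$ be an abelian Lie group and $n\ge2$. If $X$ is \'etale, then every class in $\check H^n_\infty(X,A)$ is a characteristic class of a diffeological principal bundle. This fails for a diffeological space glued from finitely many copies of $\R^{3n-3}$.
\end{restate}

The proof of Theorem \ref{th higher} uses Duskin's truncation functor, which Wolfson \cite{Wol} used for the same purpose in manifolds. The other results rest on the fact that a free sheaf of groups is usually not concrete: a nontrivial word in plots may cancel at every point, in different ways on different closed sets. Every diffeological group satisfies the relations given by such words, and a higher group need not. We do not decide whether the strict models above can be chosen independently of the set of bases.

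We begin in Section \ref{sec prelim} with the necessary background. Section \ref{sec higher} contains the proof of Theorem \ref{th higher}. We construct strict models in Section \ref{sec strict}, and in Section \ref{sec obstruction} we construct the spaces over which they fail to exist.

\section{Diffeological Spaces and Smooth Higher Stacks}\label{sec prelim}

Let $\cart$ be a small version of the site of cartesian spaces. We identify diffeological spaces with \textbf{concrete} sheaves on $\cart$, those whose sections are determined by their values at points \cite{BH}, \cite[Section 4]{Min22}. A \textbf{stalk} of a presheaf is its set of germs at the origin of some $\R^l$, $l\ge0$. Subductions are the smooth maps that are surjective on stalks, and local weak equivalences are the maps of simplicial presheaves that are weak equivalences on stalks. Nerves of large categories are taken in a larger universe.

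Let $\HH$ be the $\infty$-topos obtained by inverting the local weak equivalences. By \cite{GM}, it is presented by the \v{C}ech model structure used in \cite{Min22}. We write $\Map$ for its mapping spaces, $\Map_*$ for pointed mapping spaces, and $X/Y$ for the cofiber in $\HH$ of a map $Y\to X$. A pushout of sheaves along a monomorphism is also a pushout in $\HH$.

A \textbf{smooth $\infty$-group} is a group object $\cG$ of $\HH$. We denote its delooping by $\B\cG$, and set
\[\cG(X)=\Map(X,\cG),\qquad \Hom(\cK,\cG)=\Map_*(\B\cK,\B\cG).\]
We write $|-|$ for the homotopy colimit of a simplicial object. Thus a simplicial diffeological group $G$ presents the $\infty$-group $|G|$, whose homotopy sheaves $\pi_kG$ are the homology sheaves of the Moore complex. The simplicial group of smooth maps $X\to G_k$ is written $G_\bullet(X)$.

For a sheaf $Y$ and a pointed sheaf $T$, the free $\infty$-groups $F(Y)=\Omega\Sigma Y_+$ and $F_*(T)=\Omega\Sigma T$ are the ordinary free sheaves of groups, as one sees on stalks. They satisfy $\Hom(F(Y),\cG)\simeq\cG(Y)$ and $\Hom(F_*(T),\cG)\simeq\Map_*(T,\cG)$.

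\begin{Def}[{\cite[Definition 3.79]{NSS2}}]
Let $G$ be a presheaf of simplicial groups. A \textbf{$G$-principal $\infty$-bundle} is a map of simplicial presheaves $P\to X$, with a right $G$-action on $P$ over $X$, such that on every stalk $P\to X$ is a surjective Kan fibration and the shear map $P\times G\to P\times_XP$ is a weak equivalence. With equivariant maps over $X$, these form the category $\Prin^\infty_G(X)$.
\end{Def}

We have made surjectivity explicit, since otherwise the empty presheaf would qualify. We will use the following known results.

\begin{Th}\label{th known}
Let $X$ be a diffeological space.
\begin{enumerate}
\item For a presheaf of simplicial groups $G$, we have $N\Prin_G^\infty(X)\simeq\Map(X,\B|G|)$ \cite[Theorem 3.95]{NSS2}, \cite[Proposition 6.5]{Min22}.
\item For a diffeological group $H$, there is a natural equivalence $N\DiffPrin_H(X)\simeq\Map(X,\B H)$ \cite[Section 6]{Min22}, \cite[Corollary 5.2.10]{Clo}.
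\item For a cartesian space $U$ and any smooth $\infty$-group $\cG$, the space $\Map(U,\B\cG)$ is connected \cite[Proposition 3.3.30]{SS}, \cite[Proposition 4.13]{Pav}.
\item The functor $|-|$ takes a degreewise fiber sequence of pointed simplicial spaces with degreewise connected base to a fiber sequence \cite[Theorem B.4]{BF}.
\end{enumerate}
\end{Th}

Call a sheaf $C$ \textbf{acyclic} if $\Map(C,\B\cG)$ is connected for all $\cG$. Coproducts of cartesian spaces are acyclic by (3).

\begin{Lemma}\label{lem sections}
Let $C$ be acyclic and $U$ cartesian.
\begin{enumerate}
\item If a homomorphism $\cK\to\cG$ is an epimorphism on the sheaves $\pi_0$, then $\pi_0(\cK(C))\to\pi_0(\cG(C))$ is surjective.
\item $\pi_k(\cG(U))\cong(\pi_k\cG)(U)$ for all $k\ge0$.
\item For a simplicial diffeological group $G$, the map $G_\bullet(U)\to|G|(U)$ is a weak equivalence.
\end{enumerate}
\end{Lemma}

\begin{proof}
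In (1), $\cK\to\cG$ is a principal $\infty$-bundle for its kernel, so it has a section after pullback to $C$. Apply this to $\cG\to\pi_0\cG$. The kernel is $\B\Omega\cG$, whose space of sections over $U$ is connected. This gives (2) for $k=0$, and the general case follows by considering $\Omega^k\cG$. By (1), evaluation at $U$ is exact on sheaves of groups, so it commutes with the homology of the Moore complex. Now (3) follows from (2).
\end{proof}

\section{Diffeological Principal Higher Bundles}\label{sec higher}

In this section $G$ is a simplicial diffeological group and $X$ is a simplicial diffeological space.

\begin{Def}
Let $0\le n\le\infty$. A \textbf{diffeological principal $G$-bundle of level $n$} is a map of simplicial diffeological spaces $P\to X$, with a smooth right $G$-action over $X$, such that
\begin{enumerate}
\item $P_0\to X_0$ is a subduction,
\item the horn maps $P_k\to P(\Lambda^k_i)\times_{X(\Lambda^k_i)}X_k$ are subductions for $k\ge1$, and diffeomorphisms for $k>n$,
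\item the shear map $P\times G\to P\times_XP$ is a local weak equivalence.
\end{enumerate}
These form a full subcategory $\DiffPrin^n_G(X)$ of $\Prin^\infty_G(X)$.
\end{Def}

If $G$ and $X$ are constant and $n=0$, then (2) forces $P$ to be constant, and (3) says that the shear map is a diffeomorphism. So in this case we recover $\DiffPrin_G(X)$.

We will twice use the following consequence of the right properness of simplicial sets. If an equivariant map over $X$ is, on each stalk, a weak equivalence between Kan fibrations, then its source is a $G$-principal $\infty$-bundle if and only if its target is.

\begin{Prop}\label{prop resolve}
The inclusion $N\DiffPrin_G^\infty(X)\to N\Prin^\infty_G(X)$ is a weak homotopy equivalence.
\end{Prop}

\begin{proof}
Apply the small object argument to $\varnothing\to P$ in simplicial presheaves with $G$-action, using the maps $U\times\partial\Delta^k\times G\to U\times\Delta^k\times G$ for $U\in\cart$. We obtain a functorial equivariant map $R'P\to P$ that is an objectwise trivial fibration. In degree $j$, the presheaf $R'P$ is a coproduct of presheaves $U\times G_j$, so its degreewise sheafification $RP$ is a simplicial diffeological space over $X$. It has the same stalks as $R'P$, and so lies in $\DiffPrin^\infty_G(X)$. There is a natural zig-zag $P\leftarrow R'P\to RP$ in $\Prin^\infty_G(X)$, and a natural map $RP\to P$ when $P$ is diffeological. Hence $R$ is a homotopy inverse to the inclusion.
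\end{proof}

To lower the level we use Duskin's truncation, see \cite{Wol}. Fix $n<\infty$, and let $p:E\to S$ be a Kan fibration of simplicial sets. For $x,y\in E_k$, write $x\sim y$ if $px=py$ and, for every $\theta:[n]\to[k]$, the simplices $\theta^*x$ and $\theta^*y$ have the same boundary and are homotopic over $S$ relative to it. Let $\tau E=E/{\sim}$. We include a proof of the following standard fact.

\begin{Lemma}\label{lem duskin}
If the fibers of $p$ have no homotopy above degree $n$, then $E\to\tau E$ is a weak equivalence, and $\tau E\to S$ is a Kan fibration with unique horn fillers above dimension $n$.
\end{Lemma}

\begin{proof}
Factor $p$ as a trivial fibration $q:E\to M$ followed by a minimal fibration \cite[Section I.10]{GJ}. Two simplices of $M$ of dimension $k>n$ with the same boundary and the same image in $S$ are homotopic over $S$ relative to the boundary, and hence equal. Two fillers of a relative horn have the same boundary by minimality, so $M\to S$ has unique fillers above dimension $n$. It also follows that $x\sim y$ if and only if $qx=qy$ and $x,y$ agree on the $(n-1)$-skeleton. As $q$ is a trivial fibration, we obtain
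\[\tau E\cong M\times_{\cosk_{n-1}M}\cosk_{n-1}E,\]
where $\cosk_{-1}=*$. Thus $\tau E\to M$ is a trivial fibration. It has unique fillers for horns of dimension $k>n$, since these contain the $(n-1)$-skeleton of $\Delta^k$.
\end{proof}

For $P\in\DiffPrin^\infty_G(X)$, let $\tau P$ be the quotient sheaf that identifies sections with equivalent germs. The relation is witnessed by finitely many simplices, so $\tau$ commutes with stalks. It is preserved by the action, so $G$ acts on $\tau P$. What needs proof is that $\tau P$ is concrete.

\begin{Lemma}\label{lem concrete}
If $\pi_nG$ is diffeological, then $\tau P$ is a simplicial diffeological space.
\end{Lemma}

\begin{proof}
Let $x,y:U\to P_k$ be plots with $x(u)\sim y(u)$ for all $u\in U$. We must show that their germs are equivalent. Since $X$ and $P$ are concrete, $x$ and $y$ have the same image in $X$, and $\theta^*x,\theta^*y$ have the same boundary for all $\theta:[n]\to[k]$. So we may assume $k=n$.

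On germs at $u$, the shear map is a weak equivalence between Kan fibrations over $P$. Consider the lifts of $x$ to $P\times G$ and to $P\times_XP$ that equal $(x,1)$, respectively $(x,x)$, on the boundary. The shear map induces a bijection between their relative homotopy classes. Thus $y\sim xg$ near $u$ for a unique class $[g]$ in the stalk of $\pi_nG$. By uniqueness these classes glue to a section of $\pi_nG$ over $U$. Its value at the point $u$ is the class attached to $x(u),y(u)$, which is trivial. Since $\pi_nG$ is concrete, the section is trivial.
\end{proof}

\begin{Th}\label{th higher}
Let $G$ be a simplicial diffeological group, $X$ a nonempty simplicial diffeological space, and $0\le n\le\infty$. The inclusion $N\DiffPrin^n_G(X)\to N\Prin^\infty_G(X)$ is a weak homotopy equivalence if and only if either $n=\infty$, or the homotopy sheaves $\pi_kG$ vanish for $k>n$ and $\pi_nG$ is diffeological.
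\end{Th}

\begin{proof}
By Proposition \ref{prop resolve} we may assume $n<\infty$. The fibers of a $G$-principal $\infty$-bundle are stalkwise equivalent to $G$. So if the condition holds, Lemmas \ref{lem duskin} and \ref{lem concrete} give a functor $\tau:\DiffPrin^\infty_G(X)\to\DiffPrin^n_G(X)$. The natural map $P\to\tau P$ makes it a homotopy inverse to the inclusion, and we conclude by Proposition \ref{prop resolve}.

Conversely, $\Prin_G^\infty(X)$ contains $X\times G$, so an equivalence requires some bundle $P$ of level $n$ to exist. Let $E$ be the fiber through a point of $P_0$. The orbit map $G\to E$ is a local weak equivalence. As $E$ has unique fillers above dimension $n$, we have $\pi_kE=0$ for $k>n$, and $\pi_nE$ is a subsheaf of the concrete sheaf $E_n$.
\end{proof}

\begin{Rem}
A \textbf{strict diffeological $(n+1)$-group} is a simplicial diffeological group whose Moore complex vanishes above degree $n$. For $n=1$ these are the diffeological crossed modules. The condition of Theorem \ref{th higher} holds for them because $\pi_nG\subseteq G_n$.
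\end{Rem}

\section{Strict Models of Smooth Higher Groups}\label{sec strict}

From now on $X$ is a diffeological space.

\begin{Def}
For a simplicial diffeological group $G$, let $\Str_G(X)$ be the category of pairs $(k,P)$ with $P\in\DiffPrin_{G_k}(X)$. A morphism $(k,P)\to(l,P')$ consists of a map $\theta:[l]\to[k]$ in $\Delta$ and a smooth map $P\to P'$ over $X$ that is equivariant along $\theta^*:G_k\to G_l$.
\end{Def}

This is a Grothendieck construction, so its nerve is the homotopy colimit of the nerves of its fibers \cite{Tho}. By Theorem \ref{th known} we obtain a map
\[\kappa:N\Str_G(X)\simeq|\Map(X,\B G_\bullet)|\longrightarrow\Map(X,\B|G|)\simeq N\Prin^\infty_G(X).\]

\begin{Def}
A \textbf{strict model} for a smooth $\infty$-group $\cG$ over a set $\mathcal X$ of diffeological spaces is a simplicial diffeological group $G$ with $|G|\simeq\cG$, such that $\kappa$ is a weak equivalence for all $X\in\mathcal X$. A bundle $X\to\B\cG$ is \textbf{reducible} if it is induced from a diffeological principal $H$-bundle along a homomorphism $H\to\cG$, for some diffeological group $H$.
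\end{Def}

If there is a strict model $G$ over $X$, then every bundle on $X$ is reducible, with $H=G_0$. If $G$ is constant then $\Str_G(X)=\Delta^{op}\times\DiffPrin_G(X)$, and $\kappa$ is the equivalence (\ref{eq min}).

\subsection{The Group of an Atlas}

For a presheaf of groups $K$, let $K^c$ be the group $K(\R^0)$, with plots the maps that are locally given by sections of $K$. The functor $K\mapsto K^c$ is left adjoint to the inclusion of diffeological groups. If $K$ is a sheaf, then $K\to K^c$ is an epimorphism of sheaves, and its kernel consists of the sections that are trivial at every point.

An \textbf{atlas} is a subduction $Y\to X$ where $Y$ is a coproduct of cartesian spaces. For instance, $Y$ may be the coproduct of all plots. On a stalk, $X/Y$ is the connected graph with vertex set $X\sqcup\{*\}$ and with one edge from $*$ to the image of $y$ for each $y\in Y$. Hence $X/Y\simeq\B\Gamma$ for a sheaf of groups $\Gamma$, which we call the \textbf{group of the atlas}. Identifying all the vertices embeds $\Gamma$ in $F(Y)$, as the subgroup generated by the elements $y'y^{-1}$ with $(y,y')\in Y\times_XY$. We have a fiber sequence
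\begin{equation}\label{eq atlas}
\Hom(\Gamma,\cG)\to\Map(X,\B\cG)\to\Map(Y,\B\cG),
\end{equation}
natural in $\cG$, whose base is connected and has loop space $\cG(Y)$. The group of a disjoint union of atlases is the coproduct, as $\infty$-groups, of their groups. The group of a \textbf{fold atlas} $Y\sqcup Y\to Y$ is $F(Y)$.

\begin{Prop}\label{prop criterion}
Let $\cA$ be a presentable $\infty$-category containing the diffeological groups as a full subcategory, and let $\iota$ be a functor from $\cA$ to smooth $\infty$-groups that extends their inclusion. Let $\mathcal T$ be a class of atlases that contains the fold atlases and is closed under disjoint unions. Suppose that the canonical map
\begin{equation}\label{eq criterion}
\Map_\cA(\Gamma^c,E)\to\Hom(\Gamma,\iota E)
\end{equation}
is an equivalence for all $E\in\cA$ and all groups $\Gamma$ of atlases in $\mathcal T$. Then every $\iota E$ has a strict model over any set of spaces that admit atlases in $\mathcal T$.
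\end{Prop}

\begin{proof}
Choose an atlas $Y\to X$ in $\mathcal T$ for each space of the set. Let $S$ consist of the corresponding groups $\Gamma^c$ and $F(Y)^c$, together with $F(U)^c$ for $U\in\cart$. By (\ref{eq criterion}) and the Yoneda lemma, a coproduct in $\cA$ of members of $S$ is the group $\Gamma^c$ of a disjoint union of atlases. In particular it is a diffeological group.

We now use \cite[Proposition 7.2.1.4]{HA}. For any set $S$ of objects of a presentable $\infty$-category and any object $E$, it provides an augmented simplicial object $G_\bullet\to E$ whose terms are coproducts of members of $S$, such that $\Map(s,G_\bullet)\to\Map(s,E)$ is a hypercovering of spaces for each $s\in S$. In particular $|\Map(s,G_\bullet)|\simeq\Map(s,E)$. (One forms $G_k$ by adding to the latching object a copy of $s$ for each homotopy class of maps from $s$ to the matching object.)

In our case $G$ is a simplicial diffeological group. Taking $s=F(U)^c$ gives $G_\bullet(U)\simeq\iota E(U)$ for all $U$, so $|G|\simeq\iota E$. By Theorem \ref{th known}(4), the sequences (\ref{eq atlas}) for the groups $G_k$ realize to a fiber sequence, which maps to the one for $\iota E$. Taking $s=\Gamma^c$ and $s=F(Y)^c$ shows that this map is an equivalence on the fibers and on the connected bases. So $\kappa$ is an equivalence.
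\end{proof}

\subsection{Separated Groups}

Let $V=V_1\cup\dots\cup V_m$ be a finite cover of a cartesian space by closed subsets. We write $V'\subseteq V$ for the subsheaf of plots that locally take values in one of the $V_i$. The pullback of $V'$ along a smooth map $W\to V$ is the subsheaf $W'$ of the pulled back cover.

\begin{Def}\label{def separated}
A smooth $\infty$-group $\cG$ is \textbf{separated} if, for every such cover, the fiber $\Map_*(V/V',\cG)$ of $\cG(V)\to\cG(V')$ is contractible. Equivalently, $\cG(V)\to\cG(V')$ is an inclusion of connected components.
\end{Def}

\begin{Ex}
Diffeological groups are separated, because $V'$ contains every point of $V$. The sheaves $\Omega^p$ and $\Omega^p_{\mathrm{cl}}$, which are not concrete for $p\ge1$, are separated because the interiors of the $V_i$ have dense union.

For a diffeological abelian group $A$, the exact homotopy sequence shows that the $2$-group $\B A$ is separated if and only if $A(V)=A(V')$ for all covers. This holds, again by density, for the circle group whose plots are the maps $p:U\to U(1)$ such that $pf$ is smooth on a dense open set for every $f:W\to U$ in $\cart$.
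\end{Ex}

Call a pointed sheaf \textbf{negligible} if each of its sections is locally a section over some $V$ that equals the basepoint on some $V'$.

\begin{Lemma}\label{lem kernel}
If $\Gamma$ is the group of an atlas, then the kernel of $\Gamma\to\Gamma^c$ is negligible.
\end{Lemma}

\begin{proof}
Locally, a section of the kernel is a word in plots $y_1,\dots,y_r:V\to Y$ that is trivial at every point, as an element of the free group on the set $Y$. Consider the equivalence relations $\rho$ on $\{1,\dots,r\}$ such that the word cancels when $\rho$-equivalent letters are identified. The finitely many sets
\[V_\rho=\{v\in V: y_i(v)=y_j(v)\text{ whenever }i\,\rho\,j\}\]
cover $V$, and they are closed because $Y$ is Hausdorff. The word cancels along any plot with values in $V_\rho$.
\end{proof}

\begin{Lemma}\label{lem negligible}
If $\cG$ is separated and $T$ is negligible, then $\Map_*(T,\cG)$ is contractible.
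\end{Lemma}

\begin{proof}
Let $\mathcal M$ be the class of maps in $\HH$ that $\cG(-)$ takes to inclusions of components. It is closed under colimits of arrows and contains every $V'\to V$. We must show that it contains $*\to T$.

The sections $t:V\to T$ that are trivial on some $V'$ form a subpresheaf with sheafification $T$. So $T$ is the colimit in $\HH$ of the domains of these sections. Since colimits are stable under pullback, $*\to T$ is the colimit of the maps $t^{-1}(*)\to V$. Fix $t$, and choose $V'\subseteq t^{-1}(*)$. This inclusion is the colimit of its pullbacks to the plots of $t^{-1}(*)$. These have the form $W'\to W$, so the inclusion lies in $\mathcal M$. Thus in $\cG(V)\to\cG(t^{-1}(*))\to\cG(V')$ both the second map and the composite are inclusions of components. Hence so is the first.
\end{proof}

\begin{Prop}\label{prop separated}
A separated smooth $\infty$-group $\cG$ has a strict model over any set of diffeological spaces.
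\end{Prop}

\begin{proof}
The separated $\infty$-groups are the local objects for the set of homomorphisms $F_*(V/V')\to1$, so they form a presentable $\infty$-category $\cA$. We apply Proposition \ref{prop criterion} to $\cA$ and the class of all atlases. It suffices to show that $\Map(-,\B\cG)$ takes $\B\Gamma\to\B\Gamma^c$ to an equivalence for every separated $\cG$.

Let $D$ be the kernel of $\Gamma\to\Gamma^c$. The map $\B\Gamma\to\B\Gamma^c$ is a colimit of its pullbacks to cartesian spaces $U$, and by Theorem \ref{th known}(3) these are the projections $U\times\B D\to U$. The restriction $\Map(U\times\B D,\B\cG)\to\Map(U,\B\cG)$ along the basepoint has connected target, so we need only show that its fiber $\Map_*(U_+\wedge\B D,\B\cG)$ is contractible.

The skeleta of the nerve of $D$ filter $U_+\wedge\B D$, with quotients $\Sigma^kT_k$ for $k\geq1$, where $T_k=U_+\wedge D^{\wedge k}$. Each $T_k$ is negligible by Lemma \ref{lem kernel}. So $\Map_*(\Sigma^kT_k,\B\cG)\simeq\Omega^{k-1}\Map_*(T_k,\cG)$ is contractible by Lemma \ref{lem negligible}. The fiber is therefore the limit of a tower of contractible spaces.
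\end{proof}

\subsection{\'Etale Spaces}

The following notion is due to Ahmadi \cite{Ahm}, except that we do not fix the dimension.

\begin{Def}
A plot $p:W\to X$ is \textbf{\'etale} if, for every $w\in W$, every germ of a plot $(\R^l,0)\to(X,p(w))$ lifts to a unique germ $(\R^l,0)\to(W,w)$. The space $X$ is \textbf{\'etale} if the images of its \'etale plots cover it.
\end{Def}

Manifolds are \'etale, and so is $\R^d/\Lambda$ for any countable subgroup $\Lambda$. An \'etale space has an atlas consisting of \'etale plots. Below, presheaves of simplicial groups carry the projective model structure.

\begin{Lemma}\label{lem etale}
Let $\Gamma$ be the group of an atlas $Y\to X$ consisting of \'etale plots. Then there is a cofibrant presheaf of simplicial groups $K$ with a map $K\to\Gamma$, such that both $K\to\Gamma$ and $K^c\to\Gamma^c$ are local weak equivalences.
\end{Lemma}

\begin{proof}
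Let $\mathcal E$ be the category of \'etale plots and smooth maps over $X$. For each $x\in X$, fix an \'etale plot $W^x\to X$ and a point $w^x$ over $x$. For a presheaf on $\mathcal E$, a subscript $x$ will denote its germs at $w^x$. If $M$ is a coproduct of \'etale plots, regarded as a presheaf on $\mathcal E$, then $M_x$ is the fiber of $M$ over $x$. Indeed, each $m$ in the fiber determines a unique germ $\sigma_m:(W^x,w^x)\to(M,m)$ over $X$. This germ is invertible, by the uniqueness of lifts.

Let $\widetilde\Gamma(W)$ be the subgroup generated by the elements $y'y^{-1}$ in the free group on the maps $W\to Y$ over $X$. Then $\widetilde\Gamma_x$ is a free factor of the free group $F(Y_x)$. Choose a cellular cofibrant replacement $\widetilde K\to\widetilde\Gamma$ in presheaves of simplicial groups on $\mathcal E$. In degree $k$ it is free on a coproduct $M^k$ of \'etale plots. Each $\widetilde K_x\to\widetilde\Gamma_x$ is a weak equivalence of cofibrant simplicial groups, and hence a simplicial homotopy equivalence. Let $K$ be the left Kan extension, in groups, of $\widetilde K$ along $\mathcal E\to\cart$. It is cofibrant, it is free on $M^k$ in degree $k$, and it maps to $\Gamma$.

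We compute stalks at the origin of $\R^l$. Let $\mathcal W_x$ be the set of germs $(\R^l,0)\to(W^x,w^x)$. For a family of groups $L=(L_x)_{x\in X}$, let $\Phi(L)$ be the free product of copies of $L_x$ indexed by the pairs $(x,\omega)$ with $\omega\in\mathcal W_x$. Let $\Phi'(L)$ be the analogous free product indexed by the pairs $(x,w)$ with $w\in W^x$. An element of $\Phi(L)$ defines the germ of a function $\R^l\to\Phi'(L)$, whose value at $v$ is obtained by sending the copy $(x,\omega)$ to the copy $(x,\omega(v))$. Let $\Psi(L)$ be the quotient of $\Phi(L)$ by the elements with trivial germ. Both $\Phi$ and $\Psi$ are functors of $L$.

Let $M$ be a coproduct of \'etale plots. A germ of a plot of $M$ is uniquely of the form $\sigma_m\omega$, with $m\in M_x$ and $\omega\in\mathcal W_x$. Since $M$ is Hausdorff, for $v$ near $0$ we have $\sigma_m\omega(v)=\sigma_{m'}\omega'(v)$ if and only if $m=m'$ and $\omega(v)=\omega'(v)$. So pullback along the germs $\omega$ identifies the stalks of $F(M)$ and $F(M)^c$ with the values of $\Phi$ and $\Psi$ on the family $(F(M_x))_x$. For $M=M^k$ these identifications respect the simplicial operators, which are natural on $\mathcal E$. For $M=Y$ they identify the stalks of $\Gamma\subseteq F(Y)$ and $\Gamma^c\subseteq F(Y)^c$ with the values of $\Phi$ and $\Psi$ on $(\widetilde\Gamma_x)_x$, because functors preserve split injections.

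Thus the stalks of $K\to\Gamma$ and $K^c\to\Gamma^c$ are obtained by applying $\Phi$ and $\Psi$ degreewise to the family of maps $\widetilde K_x\to\widetilde\Gamma_x$. Any functor applied degreewise preserves simplicial homotopy equivalences.
\end{proof}

\begin{Th}\label{th etale}
Every $\infty$-group presented by a simplicial diffeological group has a strict model over any set of \'etale diffeological spaces.
\end{Th}

\begin{proof}
Simplicial diffeological groups form a locally presentable category. Each object $G$ is objectwise a Kan complex and has the path object $G^{\Delta^1}$. By Quillen's path object argument \cite[Section II.4]{Qui}, the projective model structure therefore transfers along the adjunction with left adjoint $(-)^c$. We obtain a combinatorial simplicial model category with objectwise weak equivalences and fibrations. Let $\cA$ be its $\infty$-category, which is presentable, and let $\iota G=|G|$.

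If $\widehat H\to H$ is a cofibrant replacement of a constant object, then $H$ is the coequalizer of $\widehat H_1\rightrightarrows\widehat H_0$. Hence diffeological groups form a full subcategory of $\cA$.

Let $\Gamma$ and $K$ be as in Lemma \ref{lem etale}. By Lemma \ref{lem sections}(3), $K^c\to\Gamma^c$ is an objectwise weak equivalence, and so a cofibrant replacement. Thus $\Map_\cA(\Gamma^c,G)$ is the derived space of maps $K\to G$ of presheaves of simplicial groups. By Lemma \ref{lem sections}(3) again, $U\mapsto G_\bullet(U)$ is an $\infty$-stack. Since $\Gamma$ is the stackification of $K$, this space is $\Hom(\Gamma,|G|)$. Now apply Proposition \ref{prop criterion} to the atlases consisting of \'etale plots.
\end{proof}

\section{Obstructions to Strictness}\label{sec obstruction}

Here we prove the converse of Proposition \ref{prop separated}. Fix a finite closed cover $V=V_1\cup\dots\cup V_m$ of a cartesian space, and let $t:V\to T=V/V'$ be the quotient map. The sheaf $T$ has only one point, so $\Map_*(T,H)$ is trivial for every diffeological group $H$. We will build a diffeological space whose bundles nevertheless detect $\Map_*(T,\cG)$.

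\subsection{The Test Space}

Choose smooth functions $\phi_i:V\to\R$ with zero set $V_i$. Let $\R\vee\R$ be the pushout of two lines along their origins, with fold map $\nabla:\R\vee\R\to\R$. Each of its plots locally lies in one of the lines. Define
\[C=V\times(\R\vee\R)^m,\qquad Q=\{(v,c)\in C:\nabla c_i=\phi_i(v)\text{ for all }i\},\qquad X_T=C\sqcup_QC,\]
where $Q$ has the subspace diffeology and the pushout is taken in sheaves. If plots of the two copies of $C$ agree pointwise in $X_T$, then they are the same plot of $Q$. So $X_T$ is a diffeological space. It is glued from $2^{m+1}$ copies of $V\times\R^m$.

\begin{Lemma}\label{lem acyclic}
The space $C$ is acyclic.
\end{Lemma}

\begin{proof}
We use induction on $m$, for all cartesian $V$ at once. Put $C'=V\times(\R\vee\R)^{m-1}$. Then $C$ is the pushout of two copies of $C'\times\R$ along $C'$. A bundle on $C$ is trivial on both copies by induction, so it is obtained by gluing along an element of $\cG(C')$. This element extends over $C'\times\R$ by the projection, so the bundle is trivial.
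\end{proof}

We therefore have a natural fiber sequence with connected base
\begin{equation}\label{eq clutch}
\cG(Q)\to\Map(X_T,\B\cG)\to\Map(C,\B\cG)^2.
\end{equation}
Thus each bundle on $X_T$ is clutched by some $g\in\cG(Q)$, and $g,g'$ clutch equivalent bundles if and only if $g'\simeq ugu'$ on $Q$ for some $u,u'\in\cG(C)$.

For $I\subseteq\{1,\dots,m\}$, let $y_I:V\to Q$ be the section whose $i$th coordinate lies on the second line if $i\in I$, and on the first line otherwise. Every plot of $Q$ locally factors through some $y_I$, and $y_I(v)=y_J(v)$ if and only if $v\in V_i$ for all $i$ in the symmetric difference of $I$ and $J$. Hence there is a well defined map of sheaves
\[r:Q\to T,\qquad ry_\varnothing=t,\qquad ry_I=*\quad(I\ne\varnothing).\]
Next define words in the letters $y_I$ by
\[w_0=y_\varnothing,\qquad w_i=w_{i-1}\cdot s_i(w_{i-1})^{-1},\]
where $s_i$ replaces each $y_I$ by $y_{I\cup\{i\}}$. The word $w_m$ begins with $y_\varnothing$, and this letter occurs nowhere else. If we identify $y_I$ with $y_{I\cup\{i\}}$ for all $I$, then $w_i$ cancels, and hence so does $w_j$ for all $j\ge i$. Therefore $w_m:V\to F(Q)$ is trivial on $V'$, and defines a pointed map $w:T\to F(Q)$. Precomposition gives a map
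\[w^*:\cG(Q)\simeq\Hom(F(Q),\cG)\to\Map_*(T,\cG),\]
natural in $\cG$. The composite of $w$ with the homomorphism $F(Q)\to F_*(T)$ induced by $r$ is the canonical map $T\to F_*(T)$. So $\xi\mapsto\xi r$ is a section of $w^*$.

We can now complete the characterization.

\begin{Th}\label{th strict}
A smooth $\infty$-group has a strict model over every diffeological space if and only if it is separated. In that case it has a strict model over any set of diffeological spaces.
\end{Th}

\begin{proof}
By Proposition \ref{prop separated}, it remains to show that $\Map_*(T,\cG)$ is contractible if $\cG$ has a strict model $G$ over $X_T$. Since $C$ is a retract of $X_T$, the map $\kappa$ is also an equivalence over $C$. Applying Theorem \ref{th known}(4) to (\ref{eq clutch}), we find that $|G_\bullet(Q)|\to\cG(Q)$ is an equivalence. By naturality, its composite with $w^*$ factors through $|\Map_*(T,G_\bullet)|=*$. So $w^*$ is null homotopic. As it has a section, its target is contractible.
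\end{proof}

\subsection{Bundles That Are Not Reducible}

For simplicial diffeological groups, the same construction gives an obstruction for individual bundles.

\begin{Prop}\label{prop irreducible}
Let $G$ be a simplicial diffeological group and $\xi\in\Map_*(T,|G|)$. The bundle on $X_T$ clutched by $\xi r$ is reducible if and only if $\xi$ is null homotopic.
\end{Prop}

\begin{proof}
If $\xi$ is null, then the bundle is trivial. Conversely, suppose that it is induced along $\varphi:H\to|G|$ from an $H$-bundle, clutched by $h\in H(Q)$. Then $\varphi h\simeq u\cdot\xi r\cdot u'$ with $u,u'\in|G|(C)$. By Lemmas \ref{lem acyclic} and \ref{lem sections}(1), we may take $u,u'\in G_0(C)$. Since $H$ is diffeological, $w^*h$ is trivial, and so $w^*(u\cdot\xi r\cdot u')$ is null.

Let $L=G_0*F_*(T)$ be the free product of sheaves of groups, with canonical map $\eta:T\to L$. It is also the coproduct of $\infty$-groups, because on stalks a wedge of aspherical spaces is aspherical. So $G_0\to|G|$ and $\xi$ define a homomorphism $\psi:L\to|G|$ with $\psi\eta\simeq\xi$. In the ordinary group $L(V)$ we compute
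\[w^*(u\cdot\eta r\cdot u')\circ t=\alpha\cdot\eta t\cdot\beta,\]
where $\alpha=uy_\varnothing$ and $\beta\in G_0(V)$, since $\eta r$ is trivial on all letters but the first. Deleting the middle factor gives $\alpha\beta=w^*(uu')\circ t$, which is trivial because $G_0$ is diffeological. So $\beta=\alpha^{-1}$.

For any $\infty$-group $\cK$, the group $\pi_0(\cK(V))$ acts by conjugation on $\pi_0$ of the fiber $\Map_*(T,\cK)$ of $\cK(V)\to\cK(V')$. The action is by automorphisms and is natural in $\cK$. Applying $\psi$, we see that $w^*(u\cdot\xi r\cdot u')$ is a conjugate of $\xi$. Hence $\xi$ is null.
\end{proof}

\begin{Cor}
A strict diffeological $2$-group $G$ is separated if and only if all of its principal $\infty$-bundles over diffeological spaces are reducible.
\end{Cor}

\begin{proof}
One direction is Proposition \ref{prop separated}. For the other, $\Map_*(T,|G|)$ is connected by Proposition \ref{prop irreducible}, and its loop space $\Map_*(T,\pi_1G)$ is trivial because $\pi_1G\subseteq G_1$ is diffeological.
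\end{proof}

\begin{Ex}
Take $|G|=\B U(1)$, with the usual diffeology on $U(1)$, and cover $V=\R$ by its two closed half-lines. Then $\pi_0\Map_*(T,|G|)=U(1)(V')/U(1)(V)$ contains the nonzero class of $e^{i|v|}$. The resulting gerbe on $X_T$ is not reducible, so it is not the lifting gerbe for any central extension $U(1)\to\widehat H\to H$ of diffeological groups.

This can also be seen directly. The gerbe is clutched by a circle bundle on $Q$ with a section along each of the four lines $y_I$. These sections agree on overlaps, except that the one along $y_\varnothing$ is $e^{i|v|}$ times the others. If the circle bundle were pulled back from $\widehat H\to H$, the sections would give plots $h_I$ of $\widehat H$ with
\[h_\varnothing\, h_{\{1\}}^{-1}\,h_{\{1,2\}}\,h_{\{2\}}^{-1}=e^{i|v|}.\]
The left side is smooth and the right side is not.
\end{Ex}

\begin{Def}
A simplicial diffeological group $G$ is \textbf{of Lie type} if each sheaf $\pi_kG$ is isomorphic to a diffeological quotient $Z/B$ of a finite dimensional Lie group $Z$ by a normal subgroup $B$, not necessarily closed.
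\end{Def}

Every degreewise second countable simplicial Lie group is of Lie type. Indeed, the boundaries $B$ in its Moore complex form a second countable Lie subgroup of the cycles $Z$. A plot of $Z$ with values in $B$ is then smooth into $B$ \cite[Theorem 19.25]{Lee}, and so is locally the boundary of a plot.

\begin{Th}\label{th lie}
For a simplicial diffeological group $G$ of Lie type, the following are equivalent:
\begin{enumerate}
\item $\pi_kG=0$ for all $k\ge1$,
\item $|G|$ is separated,
\item every $G$-principal $\infty$-bundle over every diffeological space is reducible.
\end{enumerate}
\end{Th}

\begin{proof}
If (1) holds then $|G|\simeq\pi_0G$ is diffeological, which gives (2). Proposition \ref{prop separated} shows that (2) implies (3). Now let $k\ge1$ be minimal such that the abelian group $A=\pi_kG=Z/B$ is nonzero. By Proposition \ref{prop irreducible}, it suffices to find a closed cover and a pointed map $\xi:T\to|G|$ that is not null.

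For a map $J\to\R$, let $T_J=(\R/J)^{\wedge k}$. For any $\infty$-group $\cK$, the space $\Map_*(T_J,\cK)$ is the total fiber of the $k$-cube of spaces $\cK(J_1\times\dots\times J_k)$, where each $J_i$ is $J$ or $\R$. So there is a connecting map
\[\partial:\pi_k(\cK(J^k))\to\pi_0\Map_*(T_J,\cK),\]
natural in $J$ and $\cK$. Suppose that $\cK=\B^kA$ and that $J$ is a coproduct of cartesian spaces. By Lemma \ref{lem sections}(2), the cube then consists of Eilenberg--Mac Lane spaces of degree $k$, and $\partial$ identifies its target with the cokernel of
\begin{equation}\label{eq coker}
\bigoplus_{i=1}^kA(J^{i-1}\times\R\times J^{k-i})\to A(J^k).
\end{equation}

Given a closed cover $\R=R_0\cup R_1$ with subsheaf $R'$, cover $V=\R^k$ by the $2k$ closed sets $\{v:v_i\in R_\epsilon\}$. Then $T=T_{R'}$. Let $h:(R')^k\to A$ be a smooth map that factors through a coproduct of cartesian spaces. By Lemma \ref{lem sections}(2) it lifts to $\tilde h\in\pi_k(|G|((R')^k))$, and we set $\xi=\partial\tilde h$. There is a fiber sequence $\B^kA\to\tau_{\le k}|G|\to\pi_0G$, where $\tau_{\le k}$ is Postnikov truncation. As $\pi_0G$ is diffeological, we have
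\[\Map_*(T,\B^kA)\simeq\Map_*(T,\tau_{\le k}|G|),\]
and $\partial h$ corresponds to the image of $\xi$. So it is enough to choose the cover, the map $h$, and a map $J\to R'$ from a coproduct of cartesian spaces, such that $h|_{J^k}$ is not in the image of (\ref{eq coker}).

Let $\mathfrak z$ be the Lie algebra of $Z$, and $\mathfrak b\subseteq\mathfrak z$ the linear subspace of velocities at the identity of smooth curves with values in $B$.

\emph{Case 1: $\mathfrak b=\mathfrak z$.} By the inverse function theorem $B$ is open, so $A$ is discrete. Let $R_\epsilon$ be the union of $\{0\}$ and the sets $\{v:2^j\le|v|\le2^{j+1}\}$ for integers $j\equiv\epsilon$ modulo $2$. Then $\{0\}$ is a connected component of both $R_0$ and $R_1$, so the indicator function of the origin is a smooth map $(R')^k\to\{0,1\}$. Let $h$ be this function times an element $a\ne0$ of $A$, and let $J=\{0,1\}\subseteq R'$. The alternating sum over the vertices of $\{0,1\}^k$ vanishes on the image of (\ref{eq coker}), since plots of $A$ are constant. Its value on $h$ is $a$.

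\emph{Case 2: $\mathfrak b\ne\mathfrak z$.} Choose $\lambda\in\mathfrak z^*$ vanishing on $\mathfrak b$, and $\zeta\in\mathfrak z$ with $\lambda(\zeta)=1$. Since $A$ is abelian, the curves $s\mapsto z\exp(s\nu)z^{-1}\exp(-s\nu)$ lie in $B$ for all $z\in Z$ and $\nu\in\mathfrak z$. So $\lambda$ is invariant under the adjoint action and vanishes on brackets. For a plot $f$ of $A$ with local lifts $\tilde f$ to $Z$, the $1$-form $\lambda(\tilde f^{-1}d\tilde f)$ is therefore well defined, additive in $f$, and closed. Let $\hat f$ denote a primitive.

Let $R_0,R_1$ be the closed half-lines, and let $h(v)$ be the class of $\exp(|v_1|\cdots|v_k|\zeta)$. Let $J=\R\times\{\pm1\}$ map to $R'$ by $(s,e)\mapsto es^2$. An element $f\in A(J^k)$ is a family of plots $f_e:\R^k\to A$ indexed by $e\in\{\pm1\}^k$. Define a homomorphism $\delta:A(J^k)\to\R$ by
\[\delta(f)=\sum_e\partial_{s_1}^2\cdots\partial_{s_k}^2\hat f_e(0).\]
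If $f$ comes from the $i$th summand of (\ref{eq coker}), then we may take $\hat f_e=g(s_1,\dots,e_is_i^2,\dots,s_k)$ with $g$ smooth and independent of $e_i$. The second derivative in $s_i$ at $s_i=0$ is $2e_i\partial_ig$, so the terms cancel in pairs and $\delta(f)=0$. On the other hand $\hat h_e=s_1^2\cdots s_k^2$ for all $e$, so $\delta(h)=4^k\ne0$.
\end{proof}

Recall that $\check H^n_\infty(X,A)=\pi_0\Map(X,\B^nA)$. A \textbf{characteristic class} of a diffeological principal $H$-bundle on $X$ is a class pulled back along its classifying map $X\to\B H$.

\begin{Cor}\label{cor cohomology}
Let $A\neq0$ be an abelian Lie group and $n\ge2$. If $X$ is \'etale, then every class in $\check H^n_\infty(X,A)$ is a characteristic class of a diffeological principal bundle. This fails for a diffeological space glued from finitely many copies of $\R^{3n-3}$.
\end{Cor}

\begin{proof}
The $\infty$-group $\B^{n-1}A$ is presented by the simplicial abelian Lie group whose Moore complex is $A$ in degree $n-1$, and its reducible bundles are exactly the characteristic classes. The first claim follows from Theorem \ref{th etale}. For the second, take the space $X_T$ from the proof of Theorem \ref{th lie}, where $V=\R^{n-1}$ and $m=2n-2$.
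\end{proof}

\end{document}
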